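\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,mathrsfs}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}}
\def\Ascr{\mathscr{A}}
\def\Sscr{\mathscr{S}}
\def\Cscr{\mathscr{C}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The Minkowski problem and obtuse contact angles]{The Minkowski problem, capillary hypersurfaces with obtuse contact angle, and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

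\begin{document}
\maketitle

\begin{quote}
{\small
\noindent{\bf Abstract}\ \ Let $n\geq2$, let $\theta\in(\pi/2,\pi)$, and let $f$ be a smooth positive function on the cap of radius $\theta$ in $\Sph^n$. The capillary Minkowski problem asks for a convex hypersurface in a half-space with contact angle $\theta$ and Gauss curvature $1/f$. Mei, Wang, and Weng solved it for $\theta\leq\pi/2$ and left the obtuse case open. We settle this case by adding a Dirac mass to $f$ and solving the classical Minkowski problem. A solution exists if and only if $f$ satisfies the equilibrium condition and the flat face of the resulting convex body has $C^{1,1}$ boundary. The equilibrium condition alone is not sufficient, for any $n\geq2$ and any obtuse $\theta$. Among the data that satisfy it, the solvable ones form a set which is open in $L^\infty$, nowhere dense in $L^q$ for every $q<\infty$, and not convex.

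The applications concern pinched curvature functions, the failure of boundary $C^2$ estimates, and the capillary $L_p$ Minkowski problem.

\smallskip
\noindent{\bf Keywords}\ \ Minkowski problem, capillary hypersurfaces, Monge--Amp\`ere equations, Robin boundary condition.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\ \ 53C42, 52A20, 35J96, 35J25.
}
\end{quote}

\section{Introduction}\label{sec:intro}

Let $\Sph^n$ be the unit sphere of $\R^{n+1}$, $n\geq2$, and let $\sigma$ be its Lebesgue measure. We write $x=(x',x_{n+1})$, $e=(0,\ldots,0,1)$, and $\Pi=\{x_{n+1}=0\}$. A compact hypersurface in $\{x_{n+1}\geq0\}$ is called \emph{capillary} if it meets $\Pi$ along its boundary at a constant angle $\theta\in(0,\pi)$. When its principal curvatures are positive, its Gauss map is a diffeomorphism onto the cap
\[
\Gamma=\{u\in\Sph^n\;|\;u_{n+1}\geq\cos\theta\},
\]
and its support function $h$ satisfies
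\begin{equation}\label{eq:P}
\left\{
\begin{array}{ll}
W[h]:=\nabla^2h+h\,{\rm I}>0,\quad \det W[h]=f & \text{on }\Gamma,\\[1mm]
\partial_\eta h=\cot\theta\; h & \text{on }\partial\Gamma.
\end{array}\right.
\end{equation}
Here $\eta$ is the outer conormal of $\Gamma$, and $1/f$ is the Gauss curvature as a function of the normal. Conversely, every solution of \eqref{eq:P} determines such a hypersurface. The \emph{capillary Minkowski problem} consists in solving \eqref{eq:P} for a given smooth positive $f$.

This problem was introduced by Mei, Wang, and Weng \cite{MWW}. They proved that, for $\theta\leq\pi/2$, it is solvable if and only if $\int_\Gamma f u'\,d\sigma=0$, and they left the case $\theta>\pi/2$ open. The restriction on the angle enters through the boundary estimate for the second derivatives. It amounts to the convexity of $\Gamma$, and convexity of the domain is also the standing assumption in the theory of the Neumann problem for Monge--Amp\`ere equations \cite{LTU}. Many variants have been studied since; see for instance \cite{MWW2,HI,HHY,MW}, and see \cite{MWZ} for a recent discussion of the difficulties at obtuse angles. To our knowledge, the solvability of \eqref{eq:P} for $\theta>\pi/2$ has remained undecided.

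One further condition is easily seen to be needed. By the divergence theorem, $\int_\Gamma fu_{n+1}\,d\sigma$ is the area of the region of $\Pi$ enclosed by the boundary of the hypersurface. Its positivity is automatic only when $\theta\leq\pi/2$. So we let $\Ascr$ be the set of smooth positive functions on $\Gamma$ satisfying the \emph{equilibrium condition}
\begin{equation}\label{eq:EC}
\int_\Gamma f\,u'\,d\sigma=0,\qquad a(f):=\int_\Gamma f\,u_{n+1}\,d\sigma>0.
\end{equation}
Two questions remain for obtuse $\theta$.
{\em
\begin{enumerate}
\item[\sf (Q$_1$)] Is \eqref{eq:P} solvable for every $f\in\Ascr$?
\item[\sf (Q$_2$)] If it is not, for which $f$ is it solvable?
\end{enumerate}
}

We answer both. For $f\in\Ascr$, the measure
\begin{equation}\label{eq:mu}
\mu_f=f\,\sigma|_\Gamma+a(f)\,\delta_{-e}
\end{equation}
has barycenter zero, and so it is the area measure of a convex body $K_f$. We translate $K_f$ so that its face $D_f$ with outer normal $-e$ lies in $\Pi$ and its centroid lies on the vertical axis.

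\begin{theorem}\label{th:intro}
Let $n\geq2$, let $\theta\in(\pi/2,\pi)$, and let $f$ be a smooth positive function on $\Gamma$. The following are equivalent:
\begin{enumerate}[\sf (i)]
\item Problem \eqref{eq:P} has a solution $h\in C^2(\Gamma)$.
\item $f\in\Ascr$ and the boundary of $D_f$ in $\Pi$ is of class $C^{1,1}$.
\end{enumerate}
In this case $h$ is smooth, and it is the support function of a horizontal translate of $K_f$.

Furthermore, the set $\Sscr\subset\Ascr$ of functions satisfying these conditions has the following properties:
\begin{enumerate}[\sf (I)]
\item $\Sscr$ is open in $\Ascr$ for the $L^\infty$ norm, and it contains every rotationally symmetric $f\in\Ascr$.
\item $\Sscr$ is nowhere dense in $\Ascr$ for the $L^q$ norm, for every $q\in[1,\infty)$.
\item $\Sscr$ is not convex.
\end{enumerate}
In addition, if $0<\beta<\sin\theta$, the real analytic functions
\begin{equation}\label{eq:example}
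f_k(u)=\big(1+\exp(k(\beta^2-u_1^2))\big)^{-1}
\end{equation}
belong to $\Ascr-\Sscr$ for all large $k$.
\end{theorem}

Thus the answer to {\sf (Q$_1$)} is negative, and the range of angles in \cite{MWW} is optimal even after the condition $a(f)>0$ is imposed. By {\sf (III)}, no family of linear equations and inequalities on $f$ can replace {\sf (ii)}. On the other hand, every $f\in\Ascr$ has a generalized solution: the curved part of $\partial K_f$ has the prescribed curvature and the prescribed contact angle almost everywhere; see Proposition \ref{pro:general}.

Our main tool comes from Alarc\'on and Souam \cite{AS}. They found surfaces of constant curvature tangent to a family of planes by representing each plane as a Dirac mass in the Minkowski problem, and they later applied the same idea to capillary surfaces in polyhedral regions \cite{AS2}. The measure \eqref{eq:mu} is the corresponding one here. It provides the only possible solution of \eqref{eq:P} with no need for a priori estimates, and the task becomes to decide whether this candidate is regular.

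For the existence part, we reflect the support function of $K_f$ in a hyperplane lying slightly outside $\Gamma$, chosen anew at each scale. The reflected function solves a Monge--Amp\`ere equation whose right-hand side is almost constant outside a thin slab, and Caffarelli's perturbation method \cite{Ca2} applies to it. A boundary version of that method for optimal transport is due to Chen and Figalli \cite{CF}. For the non-existence part, we intersect a solution with a small horizontal translate of itself. This removes a thin band from the Gauss image and creates a ridge that overhangs $\Pi$ by more than the angle $\theta$ allows. The stability of the Minkowski problem then passes the defect on to nearby smooth data. This last step is in the spirit of Caffarelli's example of a discontinuous optimal map onto a non-convex target \cite{Ca3}.

Three applications are given in Sect. \ref{sec:app}.

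\section{Preliminaries}\label{sec:preli}

From now on $\theta\in(\pi/2,\pi)$ is fixed and $c=-\cot\theta>0$. The cone over $\Gamma$ is
\[
\Cscr=\{U\in\R^{n+1}\;|\;U_{n+1}\geq-c|U'|\}.
\]
A \emph{convex body} is a compact convex set with interior points. We denote by $B_r$ the open ball of radius $r$ about the origin of $\R^n$. The letter $C$ stands for positive constants that may change from line to line.

\subsection{The Minkowski problem}\label{sub:mink}

Our reference is \cite{Sc}. The support function of a convex body $K$ is $h_K(U)=\max_{x\in K}\langle x,U\rangle$. Its subdifferential at $U\neq0$ is the face of $K$ with outer normal $U$. The \emph{normal cone} at $x\in\partial K$ is
\[
N(x)=\{U\;|\;\langle x,U\rangle=h_K(U)\}.
\]
It is closed and convex, and it contains no line. The boundary of $K$ is of class $C^{1,1}$ if and only if $K$ is a union of balls of a fixed radius.

The \emph{area measure} $S_K$ assigns to a Borel set $E\subset\Sph^n$ the area of the set of points of $\partial K$ having an outer normal in $E$. It is weakly continuous in $K$, and its density is $\det W[h_K]$ wherever $h_K$ is $C^2$. The points having a normal in the support of $S_K$ are dense in $\partial K$, and hence
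\begin{equation}\label{eq:wulff}
K=\{x\;|\;\langle x,u\rangle\leq h_K(u)\text{ for all }u\in\operatorname{supp}S_K\}.
\end{equation}
The next result is due to Minkowski, Alexandrov, Fenchel, and Jessen.

\begin{theorem}\label{th:minkowski}
A finite Borel measure $\mu$ on $\Sph^n$ is the area measure of a convex body if and only if $\int u\,d\mu=0$ and $\mu$ is not concentrated on a great subsphere. The body is unique up to translations.
\end{theorem}

We also need its well known stability.

\begin{lemma}\label{lem:stable}
Let $K_k$ and $L$ be convex bodies with centroid at the origin. If $S_{K_k}\to S_L$ weakly, then $K_k\to L$ in the Hausdorff distance.
\end{lemma}
\begin{proof}
The volumes of the $K_k$ are bounded, by the isoperimetric inequality. For large $k$ and $x\in K_k$,
\[
(n+1)\vol(K_k)=\int h_{K_k}\,dS_{K_k}\geq\int\langle x,u\rangle_+\,dS_{K_k}\geq|x|/C.
\]
So the sequence is bounded. Every subsequential limit has area measure $S_L$, and therefore equals $L$.
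\end{proof}

\subsection{The weak boundary condition}\label{sub:weak}

We call a convex body $K$ a \emph{drop} if $h_K(-e)=0$, that is, if it lies above $\Pi$ and touches $\Pi$. The weak form of the boundary condition in \eqref{eq:P} is
\begin{equation}\label{eq:R}
h_K(U',t)\ \text{ does not depend on $t$ for }t\leq-c|U'|.
\tag{R}
\end{equation}
This condition is preserved by horizontal translations and Hausdorff limits. It says that the subgradients of $h_K$ outside $\Cscr$ are horizontal. Therefore a drop satisfies \eqref{eq:R} if and only if
\begin{equation}\label{eq:R2}
N(x)\subset\Cscr\quad\text{for all }x\in\partial K-\Pi.
\end{equation}

\subsection{The Monge--Amp\`ere measure}\label{sub:MA}

The Monge--Amp\`ere measure of a convex function $w$ on a domain of $\R^n$ is $Mw(E)=|\partial w(E)|$. It is weakly continuous under locally uniform convergence, and $M(v+w)\geq Mv+Mw$. We identify a measure with its density when it has one. Let $\Omega\subset\R^n$ be bounded, open, and convex. The following facts can be found in \cite{Fi}.

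\begin{enumerate}
\item[\sf (M1)] (Alexandrov.) Every finite measure on $\Omega$ equals $Mz$ for a unique convex $z\in C(\overline\Omega)$ vanishing on $\partial\Omega$, and
\[
|z(\xi)|^n\leq C(n)\,(\diam\Omega)^{n-1}\dist(\xi,\partial\Omega)\,Mz(\Omega).
\]
If $v,w\in C(\overline\Omega)$ are convex, $v=w$ on $\partial\Omega$, and $Mv\geq Mw$, then $v\leq w$.
\item[\sf (M2)] (Pogorelov, Caffarelli \cite{Ca2}.) Let $B_r\subset\Omega\subset B_{1/r}$, and let $z\in C(\overline\Omega)$ be convex and constant on $\partial\Omega$. Assume that $Mz=g\in C^{j,\alpha}(\overline\Omega)$, with $j\geq0$, $0<\alpha<1$, and $\inf g>0$. Then $D^2z>0$, and $z$ is bounded in $C^{j+2,\alpha}$, modulo constants, on compact subsets of $\Omega$. The bound depends only on $n,j,\alpha,r,\inf g,\|g\|_{C^{j,\alpha}}$, and the distance to $\partial\Omega$.
\item[\sf (M3)] (Caffarelli \cite{Ca1}.) If $C^{-1}\leq Mw\leq C$ in $\Omega$ and $\ell$ is a supporting affine function of $w$, then $\{w=\ell\}$ is a single point or has no extreme points in $\Omega$.
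\end{enumerate}

If $v$ and $w$ agree on $\partial\Omega$ and have finite Monge--Amp\`ere measures, then
\begin{equation}\label{eq:compare}
|v-w|\leq C(n)\diam\Omega\;\big(|Mv-Mw|(\Omega)\big)^{1/n}.
\end{equation}
Indeed, if $z$ is given by {\sf (M1)} with $Mz=|Mv-Mw|$, then $v+z\leq w$ and $w+z\leq v$.

Finally, let $w$ be the restriction of $h_K$ to an affine hyperplane at distance $1$ from the origin. Its subdifferentials are the orthogonal projections of the faces of $K$. It follows that, on a region where $S_K$ has a density $f$,
\begin{equation}\label{eq:chart}
Mw=|U|^{-n-2}f(U/|U|).
\end{equation}

\section{The flat face and the equilibrium condition}\label{sec:EC}

Here we prove that {\sf (i)} implies {\sf (ii)}. Let $h\in C^2(\Gamma)$ solve \eqref{eq:P}. In this section $f$ need only be continuous.

Extend $h$ to a function $H$ on $\Cscr$, homogeneous of degree one. Then $D^2H\geq0$ and $DH(u)=\nabla h(u)+h(u)u$. On $\partial\Gamma$ the last coordinate of this vector is $\cos\theta\,h-\sin\theta\,\partial_\eta h$. So the boundary condition reads
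\begin{equation}\label{eq:Ht}
\partial_{n+1}H=0\quad\text{on }\partial\Cscr-\{0\}.
\end{equation}
Set $H_0(U')=H(U',-c|U'|)$ for $U'\in\R^n$.

\begin{claim}\label{cla:face}
$H_0$ is the support function of a convex body $D$ of $\Pi$. If $W[h]\geq\kappa\,{\rm I}$ on $\partial\Gamma$, $\kappa>0$, then $D$ is a union of balls of radius $\kappa\sin\theta$.
\end{claim}
\begin{proof}
Let $\omega,v\in\R^n$ be orthonormal and let $u=(\sin\theta\,\omega,\cos\theta)$. The chain rule and \eqref{eq:Ht} give
\[
D^2H_0(\omega)(v,v)=D^2H(\omega,-c)(v,v)=\sin\theta\;W[h](u)(v,v).
\]
Hence $H_0-\kappa\sin\theta\,|\cdot|$ is convex. So $H_0$ is the support function of the Minkowski sum of a compact convex set and a ball of radius $\kappa\sin\theta$.
\end{proof}

\begin{proposition}\label{pro:necessary}
The function $h$ is the restriction to $\Gamma$ of the support function of a drop $K$ satisfying \eqref{eq:R}. Moreover, $K\cap\Pi=D$, condition \eqref{eq:EC} holds, and $S_K=\mu_f$.
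\end{proposition}
\begin{proof}
Define $H(U)=H_0(U')$ for $U\notin\Cscr$. The extended function is continuous, and by \eqref{eq:Ht} it is $C^1$ away from the vertical axis. A generic line misses this axis and meets $\partial\Cscr$ at most twice. On such a line $H$ is $C^1$ and piecewise $C^2$, with non-negative second derivative. By continuity, $H$ is convex.

Thus $H$ is the support function of a compact convex set $K$, which has interior points because $W[h]>0$. By construction $K$ is a drop, it satisfies \eqref{eq:R}, and its face with normal $-e$ is $D$. If $u\neq-e$ is not in $\inter\Gamma$, the face with normal $u$ is a point of $\partial D$. Therefore
\[
S_K=f\sigma|_\Gamma+{\rm Area}(D)\,\delta_{-e}.
\]
Since $\int u\,dS_K=0$, we get \eqref{eq:EC} with $a(f)={\rm Area}(D)$.
\end{proof}

By Theorem \ref{th:minkowski}, $K$ is a horizontal translate of $K_f$. This proves that {\sf (i)} implies {\sf (ii)}, as well as the uniqueness assertion in Theorem \ref{th:intro}. It also shows that
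\begin{equation}\label{eq:SR}
K_f\text{ satisfies \eqref{eq:R} for every }f\in\Sscr.
\end{equation}

\section{Existence}\label{sec:existence}

We now prove that {\sf (ii)} implies {\sf (i)}, and then assertion {\sf (I)}. Let $f\in\Ascr$, and write $K=K_f$, $D=D_f$, and $h=h_K$. We begin with what holds for every such $f$.

\begin{claim}\label{cla:ray}
Let $x\in\partial K$. If an extreme ray of $N(x)$ is spanned by a point $u\in\inter\Gamma$, then $N(x)$ is this ray, and $h$ is smooth with $W[h]>0$ near $u$.
\end{claim}
\begin{proof}
Let $w$ be the restriction of $h-\langle x,\cdot\rangle$ to a small ball about $u$ in the hyperplane tangent to $\Sph^n$ at $u$. By \eqref{eq:chart}, $Mw$ is smooth and positive. We have $w\geq0$, and $u$ is an extreme point of $\{w=0\}$. So $\{w=0\}=\{u\}$ by {\sf (M3)}. The small sublevel sets of $w$ are then compactly contained in the ball, and {\sf (M2)} applies.
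\end{proof}

\begin{proposition}\label{pro:general}
An open subset of full measure of $\partial K-D$ is a smooth hypersurface with Gauss curvature $1/f$. If $D$ has a unique outer unit normal $\omega$ in $\Pi$ at a point $x\in\partial D$, then $N(x)$ is the cone spanned by $-e$ and $(\sin\theta\,\omega,\cos\theta)$. In particular, if $\partial D$ is $C^1$, then $K$ satisfies \eqref{eq:R}.
\end{proposition}
\begin{proof}
At almost every point of $\partial K-D$ the unit normal is unique and belongs to $\inter\Gamma$. So the first assertion follows from Claim \ref{cla:ray}.

Let $x$ and $\omega$ be as stated. For $U\in N(x)$, the vector $U'$ is a non-negative multiple of $\omega$. The cone $N(x)$ contains $-e$. It also contains a point of $\Gamma$, for otherwise \eqref{eq:wulff} and the compactness of $\Gamma$ would place $x$ in the interior of $D$. Hence $N(x)$ is a plane sector with edges spanned by $-e$ and by some $u\in\Gamma$. Claim \ref{cla:ray} gives $u\in\partial\Gamma$.

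On this sector $h(U)=\langle x',U'\rangle$. If $\partial D$ is $C^1$, every unit vector $\omega$ arises in this way, and \eqref{eq:R} follows.
\end{proof}

To study $h$ near $\partial\Gamma$ we use affine charts. Write $\xi=(y,t)\in\R^{n-1}\times\R$, and for $R\in O(n)$ set
\[
w_R(y,t)=h\big(R(y,1),\,t-c\big),\qquad\psi(y)=c-c\sqrt{1+|y|^2}.
\]
The origin corresponds to the point $u_R=(\sin\theta\,Re_n,\cos\theta)$ of $\partial\Gamma$, and $\Gamma$ corresponds to $\{t\geq\psi(y)\}$. Note that $-\frac c2|y|^2\leq\psi\leq0$. The function $w_R$ is convex, and it is non-decreasing in $t$ because $K$ lies above $\Pi$. By \eqref{eq:chart},
\[
Mw_R=g_R\,\one_{\{t\geq\psi\}},
\]
where $g_R$ is smooth and positive on $\{t\geq\psi\}$. If \eqref{eq:R} holds, then $w_R$ does not depend on $t$ in $\{t\leq\psi\}$.

By a \emph{rescaling} of a triple $(w,g,\psi)$ we mean a triple
\[
w^*=\tau^{-1}(w-\ell)\circ T,\qquad g^*=\tau^{-n}(\det T)^2\,g\circ T,\qquad\psi^*=b^{-1}\psi\circ A.
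\]
Here $\tau>0$, $\ell$ is an affine function of $y$, and $T=\diag(A,b)$ with $A\in GL(n-1)$ and $b>0$. Rescalings preserve the equation and the independence of $t$ below the graph of $\psi$. The model solution is
\[
P(y,t)=\tfrac12\big(|y|^2+t_+^2\big).
\]

\begin{lemma}\label{lem:flat}
There exist $\delta_0>0$ and $\alpha\in(0,1)$, depending only on $n$, with the following property. Let $w$ be a convex function on $B_1$ which does not depend on $t$ in $\{t\leq\psi\}$ and satisfies $Mw=g\one_{\{t\geq\psi\}}$, for continuous functions $\psi$ and $g$. Assume that
\[
-\delta_0|y|^2\leq\psi\leq0,\qquad|g-1|\leq\delta_0,\qquad|w-P|\leq\delta_0,
\]
and that $|g(\xi)-g(0)|\leq\Lambda|\xi|$ for some $\Lambda$. Then there is a quadratic polynomial $Q$, even in $t$, such that $\det D^2Q=g(0)$ and
\[
C^{-1}{\rm I}\leq D^2Q\leq C\,{\rm I},\qquad|w(y,t)-Q(y,t_+)|\leq C|\xi|^{2+\alpha}\quad\text{in }B_1,
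\]
where $C=C(n,\Lambda)$.
\end{lemma}

It is essential for {\sf (I)} that $\delta_0$ does not depend on $\Lambda$.

\begin{proof}
\emph{Step 1.} In this step the constants depend only on $n$. Assume, in place of the three displayed hypotheses, that
\begin{equation}\label{eq:step0}
-\epsilon\leq\psi\leq0,\qquad|g-1|\leq\epsilon,\qquad|w-P|\leq\gamma,
\end{equation}
where $\epsilon>0$ and $\gamma':=\gamma+\epsilon^{1/n}$ is at most a small constant $\gamma_*(n)$. We claim that there is a quadratic polynomial $Q$, even in $t$, with $\det D^2Q=1$, such that the coefficients of $Q-\frac12|\xi|^2$ are at most $C_0\gamma'$ in absolute value and
\begin{equation}\label{eq:step}
|w(y,t)-Q(y,t_+)|\leq C_0\big(\gamma'|\xi|^3+\epsilon^{1/n}\big)\quad\text{in }B_{1/4}.
\end{equation}

Define $v(y,t)=w(y,|t|-2\epsilon)$ on $B_{9/10}$. This function does not depend on $t$ for $|t|<\epsilon$. So it is locally convex, hence convex, and $Mv$ has no mass on $\{t=0\}$. The density of $Mv$ is at most $1+\epsilon$ everywhere, and at least $1-\epsilon$ where $|t|\geq2\epsilon$. Thus $|Mv-1|(B_{9/10})\leq C\epsilon$.

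Since $|v-\frac12|\xi|^2|\leq\gamma+C\epsilon$, the convex set $\Omega=\{v<1/4\}$ lies between $B_{3/5}$ and $B_{4/5}$. Let $\varphi$ solve $M\varphi=1$ in $\Omega$ with $\varphi=1/4$ on $\partial\Omega$. By uniqueness $\varphi$ is even in $t$, and \eqref{eq:compare} gives
\[
|v-\varphi|\leq C\epsilon^{1/n},\qquad\big|\varphi-\tfrac12|\xi|^2\big|\leq C\gamma'.
\]
By {\sf (M2)}, the derivatives of $\varphi$ of each order are bounded in $B_{1/2}$. The function $\varphi-\frac12|\xi|^2$ solves there the homogeneous linear equation with coefficient matrix
\[
\int_0^1\cof\big(sD^2\varphi+(1-s){\rm I}\big)\,ds,
\]
which is uniformly elliptic. By the Schauder estimates, its $C^3$ norm in $B_{1/4}$ is at most $C\gamma'$.

Let $Q$ be the second order Taylor polynomial of $\varphi$ at $0$. The function $w$ is $C$-Lipschitz in $B_{1/2}$ and does not depend on $t$ for $t\leq-\epsilon$. Hence $|w(y,t)-v(y,t_+)|\leq C\epsilon$ in $B_{1/4}$, and \eqref{eq:step} follows.

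\emph{Step 2.} Fix $\lambda\in(0,1/16]$ with $8C_0\lambda\leq1/4$. In the setting of Step 1, the matrix $E=(D^2Q)^{-1/2}$ is block diagonal, $\det E=1$, and $\|E^{\pm1}-{\rm I}\|\leq C\gamma'\leq1$. Rescale with $T=\lambda E$, $\tau=\lambda^2$, and $\ell$ the affine part of $Q$. Then $g^*=g\circ T$, and \eqref{eq:step} gives
\[
|w^*-P|\leq\tfrac14\gamma+C_1\epsilon^{1/n}\quad\text{in }B_1,\qquad C_1=C_1(n).
\]

We iterate this operation. After dividing $w$ by $g(0)^{1/n}$, we may assume that $g(0)=1$ and that the hypotheses of the lemma hold with $\delta=3\delta_0$ and $2\Lambda$. After $k$ steps the accumulated linear map is $T_k=\lambda^kF_k$, where $F_k=E_0\cdots E_{k-1}$ and $\|F_k^{\pm1}\|\leq2^k$. So the $k$-th triple satisfies, in $B_1$,
\[
0\geq\psi_k\geq-\delta(8\lambda)^k,\qquad|g_k-1|\leq\min\{\delta,\,2\Lambda(2\lambda)^k\}.
\]
Consequently it satisfies \eqref{eq:step0} with
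\[
\epsilon_k=\min\{\delta,\,(1+2\Lambda)2^{-k}\},\qquad\gamma_0=\delta,\quad\gamma_{k+1}=\tfrac14\gamma_k+C_1\epsilon_k^{1/n}.
\]
On the one hand, $\gamma_k+\epsilon_k^{1/n}\leq C(n)\delta^{1/n}$. This is at most $\gamma_*$ if $\delta_0=\delta_0(n)$ is small, so the iteration never stops. On the other hand, $\gamma_k+\epsilon_k^{1/n}\leq C(n,\Lambda)2^{-k/n}$. So the matrices $F_k^{\pm1}$ are bounded by $C(n,\Lambda)$.

Define $\alpha$ by $\lambda^\alpha=2^{-1/n}$. In the original variables we have obtained polynomials $Q_k=\ell_k(y)+\frac12|F_k^{-1}\xi|^2$ such that
\[
|w(y,t)-Q_k(y,t_+)|\leq C\lambda^{(2+\alpha)k}\quad\text{for }|\xi|\leq\lambda^k/C.
\]
The coefficients of degree $j$ of $Q_{k+1}-Q_k$ are therefore bounded by $C\lambda^{(2+\alpha-j)k}$. The limit of the $Q_k$ is the required polynomial.
\end{proof}

Let us say that $f\in\Ascr$ is \emph{flat at} $R\in O(n)$ if some rescaling of $(w_R,g_R,\psi)$ satisfies
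\begin{equation}\label{eq:flat}
\psi^*\geq-\delta_0|y|^2,\qquad\sup_{B_1\cap\{t\geq\psi^*\}}|g^*-1|<\delta_0,\qquad\sup_{B_1}|w^*-P|<\delta_0.
\end{equation}
We say that $f$ is \emph{flat} if it is flat at every $R$. By Lemma \ref{lem:stable}, a rescaling that works for $(f,R)$ also works for all nearby pairs, when $\Ascr$ carries the $L^\infty$ norm. Since $O(n)$ is compact,
\begin{equation}\label{eq:open}
\text{the flat functions form an $L^\infty$-open subset of $\Ascr$,}
\end{equation}
and for each flat $f$ finitely many rescalings suffice.

\begin{claim}\label{cla:regular}
If $f$ is flat and $K$ satisfies \eqref{eq:R}, then $h|_\Gamma$ is a smooth solution of \eqref{eq:P}.
\end{claim}
\begin{proof}
Apply Lemma \ref{lem:flat} and undo the rescalings. Where $\psi\leq t\leq0$ we have $t^2\leq C|y|^4$, so $t_+$ can be replaced by $t$. We obtain polynomials $Q_R$, even in $t$, with $\det D^2Q_R=g_R(0)$, $C^{-1}{\rm I}\leq D^2Q_R\leq C\,{\rm I}$, and
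\begin{equation}\label{eq:expansion}
|w_R-Q_R|\leq C|\xi|^{2+\alpha}\quad\text{for }|\xi|\leq1/C,\ t\geq\psi(y).
\end{equation}
The constant $C$ does not depend on $R$.

We first treat the interior. Let $u\in\inter\Gamma$, and take $x\in\partial K$ with $u\in N(x)$. Suppose that $N(x)$ is not a ray. By Claim \ref{cla:ray}, its extreme rays lie outside $\inter\Gamma$. So $N(x)$ contains a geodesic arc in $\Gamma$ from $u$ to some $u_R\in\partial\Gamma$. Then $w_R$ is affine on a segment in $\{t\geq\psi\}$ issuing from the origin, which contradicts \eqref{eq:expansion}. Thus $N(x)$ is a ray, and by Claim \ref{cla:ray} the function $h$ is smooth with $W[h]>0$ in $\inter\Gamma$.

Every point of $\inter\Gamma$ close to $\partial\Gamma$ corresponds to $\xi_d=(0,d)$ in some chart, with $d>0$ small. Consider the function $\zeta\mapsto d^{-2}w_R(\xi_d+d\zeta)$ on $B_{1/2}$. After an affine function is subtracted, it is within $Cd^\alpha$ of $\frac12D^2Q_R(\zeta,\zeta)$. Hence one of its sublevel sets contains a fixed ball about $0$ and is compactly contained in $B_{1/2}$. By {\sf (M2)}, it is bounded in $C^{2,\alpha}$ on a fixed ball $B_{2r}$. The right-hand side of its equation differs from $\det D^2Q_R$ by $O(d)$ in $C^\alpha$. Linearizing as in Step 1 above, we get
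\begin{equation}\label{eq:whitney}
\big\|d^{-2}(w_R-Q_R)(\xi_d+d\,\cdot)\big\|_{C^{2,\alpha}(B_r)}\leq Cd^\alpha.
\end{equation}

Let $q_R$ be the function near $u_R$ in $\Sph^n$ which corresponds to $Q_R$, in the same way as $h$ corresponds to $w_R$. These functions are uniformly bounded in $C^3$. If $u_R$ and $u_{R'}$ are at distance at most $d$, then \eqref{eq:expansion} gives $|q_R-q_{R'}|\leq Cd^{2+\alpha}$ on the part of $\Gamma$ within distance $d$ of $u_R$. So their derivatives up to order two differ there by at most $Cd^\alpha$.

Now take two points near $\partial\Gamma$. If their distance is small compared with their distance to $\partial\Gamma$, then \eqref{eq:whitney} bounds the H\"older quotient of $\nabla^2h$ between them. Otherwise, use \eqref{eq:whitney} to compare $h$ at each point with the corresponding $q_R$, and then use the preceding paragraph. We conclude that $h\in C^{2,\alpha}(\Gamma)$ and that $h$ has the same $2$-jet as $q_R$ at $u_R$.

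In particular $W[h]>0$ on $\Gamma$. Also $\partial_tw_R(0)=0$, which is the boundary condition \eqref{eq:Ht}. Smoothness up to the boundary follows from the Schauder theory for oblique derivative problems \cite[Ch.~6]{GT}.
\end{proof}

\begin{claim}\label{cla:rolling}
If $\partial D$ is of class $C^{1,1}$, then $f$ is flat.
\end{claim}
\begin{proof}
By Proposition \ref{pro:general}, $K$ satisfies \eqref{eq:R}. Fix $R$, and let $x\in\partial D$ have outer normal $Re_n$. Put $w=w_R-\langle x',R(y,1)\rangle$ and $g=g_R$. The face $D$ contains a ball of some radius $\rho$ passing through $x$, so
\[
w(y,t)\geq\rho\big(\sqrt{1+|y|^2}-1\big).
\]
Moreover, $\{w=0\}=\{y=0,\ t\leq0\}$ by Proposition \ref{pro:general}.

For small $\tau>0$ we have $|y|^2\leq3\tau/\rho$ on $\{w\leq\tau\}$. For such $y$ we have $\psi(y)>-s$, where $s=2c\tau/\rho$. Set
\[
v_\tau(y,t)=w(y,|t|-s),\qquad\Omega_\tau=\{v_\tau<\tau\}.
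\]
The function $v_\tau$ is convex, non-negative, and even in $t$, and $v_\tau(0)=0$. The closed convex sets $\{w\leq\tau,\ t\geq-s\}$ decrease to $\{0\}$ as $\tau\to0$, and hence $\diam\Omega_\tau\to0$. Inside $\Omega_\tau$, the function $v_\tau$ does not depend on $t$ near $\{t=0\}$. It follows that
\begin{equation}\label{eq:density}
Mv_\tau\leq g(0)+o(1)\ \text{ in }\Omega_\tau,\qquad Mv_\tau\geq g(0)-o(1)\ \text{ in }\Omega_\tau\cap\{|t|>s\}.
\end{equation}

The John ellipsoid of $\Omega_\tau$ is symmetric in $t$. So it is a translate of $T_\tau B_1$ with $T_\tau=\diag(A_\tau,b_\tau)$, and $\|A_\tau\|\leq C\sqrt\tau$. The domain $T_\tau^{-1}\Omega_\tau$ contains the origin and a unit ball, and its diameter is at most $2n$. The function $\varphi_\tau=\tau^{-1}v_\tau\circ T_\tau$ equals $1$ on the boundary of this domain and attains its minimum $0$ at the origin. Its Monge--Amp\`ere density is that of $v_\tau$ multiplied by $m_\tau=\tau^{-n}(\det T_\tau)^2$.

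By {\sf (M1)} and \eqref{eq:density}, $m_\tau\geq1/C$. Therefore
\begin{equation}\label{eq:b}
b_\tau\geq\sqrt\tau/C,\qquad s/b_\tau\to0.
\end{equation}
The lower bound in \eqref{eq:density} thus applies on a ball of fixed radius, at a fixed distance from the boundary of $T_\tau^{-1}\Omega_\tau$. The subgradients of $\varphi_\tau$ are bounded there, so $m_\tau\leq C$.

Along a sequence $\tau\to0$, the domains converge to a convex domain $\Omega$, the numbers $m_\tau g(0)$ converge to some $m>0$, and $\varphi_\tau\to\varphi$ locally uniformly in $\Omega$. We have $M\varphi=m$. By the estimate in {\sf (M1)}, $\varphi=1$ on $\partial\Omega$ and $0\in\Omega$. By {\sf (M2)}, $\varphi$ is smooth with $D^2\varphi>0$. It is even in $t$ and has its minimum $0$ at the origin.

The matrix $E=(D^2\varphi(0))^{-1/2}$ is block diagonal, and $(\det E)^2=1/m$. Fix $r>0$ so small that $rE\overline B_1\subset\Omega$ and
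\[
\sup_{B_1}\big|r^{-2}\varphi(rE\xi)-\tfrac12|\xi|^2\big|<\delta_0.
\]
Rescale $(w,g,\psi)$ with the linear map $rT_\tau E$ and the constant $r^2\tau$. Then $g^*\to1$ uniformly, and $\psi^*\geq-C\sqrt\tau\,|y|^2$ by \eqref{eq:b}. Condition \eqref{eq:R} gives $w(y,t)=v_\tau(y,(t+s)_+)$ for $|y|^2\leq3\tau/\rho$. Hence, again by \eqref{eq:b}, $w^*(y,t)\to r^{-2}\varphi(rE(y,t_+))$ uniformly in $B_1$. So \eqref{eq:flat} holds for small $\tau$ in the sequence.
\end{proof}

Proposition \ref{pro:general} and Claims \ref{cla:rolling} and \ref{cla:regular} show that {\sf (ii)} implies {\sf (i)}, with a smooth solution. If $f\in\Ascr$ is rotationally symmetric, then so is $K_f$, by uniqueness. In that case $D_f$ is a round ball, and so $f\in\Sscr$.

To finish the proof of {\sf (I)} we need the following local statement. The argument is the classical one for the Minkowski problem \cite{CY}; for its capillary form see \cite{MWW,MWWX}.

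\begin{claim}\label{cla:ift}
$\Sscr$ is open in $\Ascr$ for the $C^\alpha$ norm.
\end{claim}
\begin{proof}
Let $X$ be the space of functions in $C^{2,\alpha}(\Gamma)$ satisfying the boundary condition in \eqref{eq:P}, and let $Y=\{g\in C^\alpha(\Gamma)\,|\,\int_\Gamma gu'\,d\sigma=0\}$. By Proposition \ref{pro:necessary}, $v\mapsto\det W[v]$ maps the open set $\{W[v]>0\}$ of $X$ into $Y$. Let $h$ solve \eqref{eq:P} for $f\in\Sscr$. After a horizontal translation we may assume that $h>0$ on $\Gamma$. By the implicit function theorem and elliptic regularity, it suffices to show that
\[
\mathcal L:X\to Y,\qquad\mathcal Lv=\langle\cof W[h],W[v]\rangle,
\]
is onto.

Differentiating the boundary condition along $\partial\Gamma$ shows that $\eta$ is an eigenvector of $W[z]$ for every $z\in X$. For smooth $z$, the tensor $\cof W[z]$ is divergence free. Integration by parts therefore gives
\begin{equation}\label{eq:sym}
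\int_\Gamma v_1\langle\cof W[z],W[v_2]\rangle\,d\sigma=\int_\Gamma v_2\langle\cof W[z],W[v_1]\rangle\,d\sigma,\qquad v_1,v_2\in X.
\end{equation}
As an operator into $C^\alpha(\Gamma)$, $\mathcal L$ is Fredholm of index zero. By \eqref{eq:sym}, its range is the $L^2$-orthogonal complement of its kernel.

Let $\mathcal Lv=0$. Then $v$ is smooth, and $Z=W[h]^{-1/2}W[v]W[h]^{-1/2}$ has zero trace. Take $z=h+sv$, $v_1=h$, and $v_2=v$ in \eqref{eq:sym}, and differentiate at $s=0$. The result is
\[
\int_\Gamma hf\big((\tr Z)^2-|Z|^2\big)\,d\sigma=(n-1)\int_\Gamma v\,\mathcal Lv\,d\sigma=0.
\]
So $W[v]=0$, and $v$ is the restriction of a linear function. The boundary condition makes it a combination of $u_1,\ldots,u_n$. Hence the range of $\mathcal L$ is $Y$.
\end{proof}

Let $f_0\in\Sscr$. It satisfies {\sf (ii)}, so it is flat by Claim \ref{cla:rolling}. By \eqref{eq:open}, there is $\epsilon>0$ such that every $f\in\Ascr$ with $\|f-f_0\|_\infty<\epsilon$ is flat. For such an $f$, put $f_s=(1-s)f_0+sf$ and $J=\{s\in[0,1]\,|\,f_s\in\Sscr\}$. The set $J$ contains $0$, and it is open by Claim \ref{cla:ift}. If $s\in\overline J$, then $K_{f_s}$ satisfies \eqref{eq:R}, by \eqref{eq:SR} and Lemma \ref{lem:stable}. Since $f_s$ is flat, Claim \ref{cla:regular} gives $s\in J$. Thus $J=[0,1]$ and $f\in\Sscr$. This proves {\sf (I)}.

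\section{Non-existence}\label{sec:non}

In this section we prove {\sf (II)}, {\sf (III)}, and the assertion about \eqref{eq:example}. By Lemma \ref{lem:stable} and \eqref{eq:SR}, the set
\[
\mathscr N=\{f\in\Ascr\;|\;K_f\text{ does not satisfy \eqref{eq:R}}\}
\]
is open in $\Ascr$ for the $L^1$ norm and disjoint from $\Sscr$. The same lemma, and the closedness of \eqref{eq:R}, give the following

\begin{claim}\label{cla:transfer}
Let $L$ be a drop that does not satisfy \eqref{eq:R}. If $f_k\in\Ascr$ and $\mu_{f_k}\to S_L$ weakly, then $f_k\in\mathscr N$ for all large $k$.
\end{claim}

Let $f\in\Sscr$, $K=K_f$, and $D=D_f$. Let $\Sigma$ be the closure of $\partial K-D$, and let $\nu:\Sigma\to\Gamma$ be its Gauss map, which is a diffeomorphism. Take a horizontal vector $b\neq0$ such that $D\cap(D+b)$ has interior points in $\Pi$, and set
\[
L_b=K\cap(K+b),\qquad G_b=\{u\in\Gamma\;|\;\nu^{-1}(u)-b\in\inter K\ \text{ or }\ \nu^{-1}(u)+b\in\inter K\}.
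\]

\begin{claim}\label{cla:lens}
$L_b$ is a drop that does not satisfy \eqref{eq:R}, and
\[
S_{L_b}=f\one_{G_b}\,\sigma+{\rm Area}\big(D\cap(D+b)\big)\,\delta_{-e}.
\]
\end{claim}
\begin{proof}
Clearly $L_b$ is a drop. At a point $x\in\Sigma\cap(\Sigma+b)$, the normals $\nu(x)$ and $\nu(x-b)$ are distinct, because $\nu$ is injective. They are not opposite, because $L_b$ has interior points. So the two hypersurfaces meet transversally, in a set of zero area. Up to this set, $\partial L_b$ consists of $\Sigma\cap\inter(K+b)$, $(\Sigma+b)\cap\inter K$, and $D\cap(D+b)$. The Gauss images of the first two pieces lie in $\{\langle u,b\rangle>0\}$ and $\{\langle u,b\rangle<0\}$ respectively, and their union is $G_b$. This gives the formula for $S_{L_b}$.

Since $n\geq2$, the set $\partial D$ is connected. It has points inside and outside $D+b$, so there is a point $x\in\partial D\cap(\partial D+b)$. Write
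\[
\nu(x)=(\sin\theta\,\omega_1,\cos\theta),\qquad\nu(x-b)=(\sin\theta\,\omega_2,\cos\theta).
\]
The unit vectors $\omega_1$ and $\omega_2$ are distinct. They are not opposite, because $D\cap(D+b)$ has interior points. Hence $\nu(x)$, $\nu(x-b)$, and $e$ are linearly independent. So $\Sigma\cap(\Sigma+b)$ contains points $\tilde x\notin\Pi$ arbitrarily close to $x$.

Since $|\omega_1+\omega_2|<2$, we have
\[
2\cos\theta=-2c\sin\theta<-c\sin\theta\,|\omega_1+\omega_2|.
\]
This says that $\nu(x)+\nu(x-b)\notin\Cscr$. For $\tilde x$ close to $x$, the vector $\nu(\tilde x)+\nu(\tilde x-b)$ is then an outer normal of $L_b$ at $\tilde x$ lying outside $\Cscr$. Thus \eqref{eq:R2} fails.
\end{proof}

We can now prove {\sf (II)}. Fix $q\in[1,\infty)$, and choose smooth positive functions $\phi_k\to f\one_{G_b}$ in $L^q(\Gamma)$. Since $S_{L_b}$ has barycenter zero, $\int\phi_ku'\,d\sigma\to0$. The matrices $\int\phi_k\,u'\otimes u'\,d\sigma$ have a positive definite limit. So there are vectors $z_k\to0$ in $\R^n$ such that $f_k=(1+\langle z_k,u'\rangle)\phi_k$ satisfies $\int f_ku'\,d\sigma=0$. Moreover, $a(f_k)\to{\rm Area}(D\cap(D+b))>0$. Hence $f_k\in\Ascr$ for large $k$, and $\mu_{f_k}\to S_{L_b}$. By Claims \ref{cla:transfer} and \ref{cla:lens}, $f\one_{G_b}$ is an $L^q$ limit of functions in $\mathscr N$.

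Take $b=\epsilon e_1$ and let $\epsilon\to0$. Every $u\in\inter\Gamma$ with $u_1\neq0$ belongs to $G_b$ for small $\epsilon$, so $f\one_{G_b}\to f$ in $L^q$. We have shown that every $f\in\Sscr$ is an $L^q$ limit of functions in $\mathscr N$. Since $\mathscr N$ is open and disjoint from $\Sscr$, the closure of $\Sscr$ has empty interior. This proves {\sf (II)}.

For $f\equiv1$, the body $K$ is the part above $\Pi$ of the unit ball centered at $-\cos\theta\,e$. If $b=2\beta e_1$ with $0<\beta<\sin\theta$, then
\begin{equation}\label{eq:band}
G_b=\{u\in\inter\Gamma\;|\;|u_1|>\beta\}.
\end{equation}
The functions \eqref{eq:example} are invariant under $u'\mapsto-u'$ and converge to $\one_{G_b}$ in $L^1$. As above, they belong to $\mathscr N$ for all large $k$.

It remains to prove {\sf (III)}. Fix $\gamma$ with $c/\sqrt2<\gamma<c$, and consider the prism
\[
Z=\{x\;|\;0\leq x_{n+1}\leq1,\ |x_1|\leq1+\gamma x_{n+1},\ |x_i|\leq1\text{ for }2\leq i\leq n\}.
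\]
Its support function is $h_Z(U)=\sum_{i=1}^n|U_i|+(U_{n+1}+\gamma|U_1|)_+$.

\begin{claim}\label{cla:prism}
There exist $f_\epsilon\in\Sscr$ such that $\mu_{f_\epsilon}\to S_Z$ weakly as $\epsilon\to0$.
\end{claim}
\begin{proof}
We adapt the usual regularization of support functions \cite[Sect.~3.4]{Sc}. Round off the corners of the square $[-1,1]^2$ symmetrically. This gives a norm $\|\cdot\|_*$ on $\R^2$ which is smooth away from $0$, even in each variable, and equal to $\max\{|a_1|,|a_2|\}$ when one of $|a_1|,|a_2|$ is at least twice the other. Set
\[
\chi(U)=\big\|\big(|U'|,\tfrac14(|U|+U_{n+1})\big)\big\|_*.
\]
This function is convex and homogeneous of degree one. It is smooth and positive on $\Cscr-\{0\}$, and it equals $|U'|$ for $U_{n+1}\leq0$.

Let $\varrho$ be an even mollifier supported in the unit ball of $\R^{n+1}$, and let
\[
\Phi(U,s)=\int h_Z(U+sV)\varrho(V)\,dV.
\]
The function $\Phi$ is convex, homogeneous of degree one, and smooth for $s>0$. It is even in $s$, hence non-decreasing in $s\geq0$. So $H_\epsilon(U)=\Phi(U,\epsilon\chi(U))$ is a support function. It is smooth on $\Cscr-\{0\}$ and converges to $h_Z$ as $\epsilon\to0$. If $\epsilon(1+\gamma)<c-\gamma$, then the last term of $h_Z$ does not contribute to $H_\epsilon(U)$ for $U_{n+1}\leq-c|U'|$. Thus $H_\epsilon$ satisfies \eqref{eq:R}, and hence \eqref{eq:Ht}.

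Add to $H_\epsilon$ the support function of $\epsilon K_1$, where $K_1$ is the drop corresponding to $f\equiv1$. The restriction of the sum to $\Gamma$ solves \eqref{eq:P} for some smooth positive $f_\epsilon$. By Proposition \ref{pro:necessary}, the sum is the support function of a drop with area measure $\mu_{f_\epsilon}$. These drops converge to $Z$.
\end{proof}

Let a tilde denote the effect of exchanging the first two coordinates. Then $\tilde f_\epsilon\in\Sscr$, and $\mu_{f_\epsilon+\tilde f_\epsilon}\to S_Z+S_{\tilde Z}$. This limit is the area measure of a drop $L$ with centroid on the vertical axis. By uniqueness, $L$ is invariant under the exchange and under changes of sign of $x_1,\ldots,x_n$. By \eqref{eq:wulff}, there are constants $l_i$ such that
\[
L=\{x\;|\;0\leq x_{n+1}\leq l_0,\ \ |x_1|,|x_2|\leq\min\{l_1+\gamma x_{n+1},\,l_2\},\ \ |x_i|\leq l_i\text{ for }3\leq i\leq n\}.
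\]
The face of $L$ with normal $e_1-\gamma e$ has positive area, so it contains a point $x\notin\Pi$. Replace the second coordinate of $x$ by its first one. The new point belongs to this face and also to the face with normal $e_2-\gamma e$. So $e_1+e_2-2\gamma e$ is an outer normal at a point above $\Pi$. It lies outside $\Cscr$, because $2\gamma>\sqrt2\,c$. Thus $L$ does not satisfy \eqref{eq:R}.

By Claim \ref{cla:transfer}, $f_\epsilon+\tilde f_\epsilon\notin\Sscr$ for small $\epsilon$. Since $\Sscr$ is invariant under multiplication by positive constants, the midpoint of $f_\epsilon$ and $\tilde f_\epsilon$ is not in $\Sscr$ either. This proves {\sf (III)}, and Theorem \ref{th:intro} is established.

\section{Applications}\label{sec:app}

\subsection{Pinched curvature}

The implicit function theorem solves \eqref{eq:P} for data close to a constant in a H\"older norm. Theorem \ref{th:intro} requires no control on the modulus of continuity.

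\begin{corollary}
For $n\geq2$ and $\theta\in(\pi/2,\pi)$ there is $\epsilon=\epsilon(n,\theta)>0$ with the following property. If $f$ is smooth and positive on $\Gamma$ and $\max f\leq(1+\epsilon)\min f$, then \eqref{eq:P} has a smooth solution if and only if $\int_\Gamma fu'\,d\sigma=0$.
\end{corollary}
\begin{proof}
Necessity is part of Theorem \ref{th:intro}. For the converse, normalize so that $\min f=1$. If $\epsilon$ is small, then $a(f)>0$ because $a(1)>0$. Now apply {\sf (I)} at the constant function $1$.
\end{proof}

The functions \eqref{eq:example} show that the pinching hypothesis cannot be dropped.

\subsection{Second derivative estimates}

The existence proof in \cite{MWW} rests on an a priori $C^2$ estimate. For obtuse angles this estimate is false, even along a compact segment in $\Ascr$.

\begin{corollary}
For $n\geq2$ and $\theta\in(\pi/2,\pi)$ there is a real analytic $f\in\Ascr$ with the following properties:
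\begin{enumerate}[\sf (a)]
\item For $0\leq s<1$, problem \eqref{eq:P} with datum $f_s=1-s+sf$ has a smooth solution $h_s$, and $\max_{\partial\Gamma}|W[h_s]|\to\infty$ as $s\to1$.
\item $K_f$ satisfies the weak boundary condition \eqref{eq:R}, but problem \eqref{eq:P} with datum $f$ has no solution in $C^2(\Gamma)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Join $1$ by a segment to one of the functions \eqref{eq:example} in $\Ascr-\Sscr$. By {\sf (I)}, this segment has a first point $f$ outside $\Sscr$. Then {\sf (b)} follows from \eqref{eq:SR} and Lemma \ref{lem:stable}.

Suppose that $W[h_s]$ stays bounded on $\partial\Gamma$ along a sequence $s\to1$. By the equation, it is also bounded below there by a positive multiple of ${\rm I}$. Claim \ref{cla:face} shows that the faces $D_{f_s}$ are unions of balls of a fixed radius. By \eqref{eq:R}, their support functions are $h_{K_{f_s}}(U',-c|U'|)$, and likewise for $D_f$. So $D_{f_s}\to D_f$, and $D_f$ is a union of balls of the same radius. Theorem \ref{th:intro} then gives $f\in\Sscr$, a contradiction.
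\end{proof}

\subsection{The capillary $L_p$ Minkowski problem}

This problem was introduced in \cite{MWW2}, where existence results are proved for $p>1$ and acute angles. It asks for a solution of
\begin{equation}\label{eq:Lp}
h>0,\quad W[h]>0,\quad\det W[h]=\kappa f h^{p-1}\ \text{ on }\Gamma,\qquad\partial_\eta h=\cot\theta\;h\ \text{ on }\partial\Gamma.
\end{equation}
The constant $\kappa>0$ can be scaled away unless $p=n+1$. A function on $\Gamma$ is called \emph{even} if it is invariant under $u'\mapsto-u'$. The drops of Claim \ref{cla:lens} also obstruct this problem.

\begin{corollary}
Let $n\geq2$, $\theta\in(\pi/2,\pi)$, and $p>1$. There is a smooth positive even function $f$ on $\Gamma$ such that \eqref{eq:Lp} has no solution $h\in C^2(\Gamma)$, for any $\kappa>0$.
\end{corollary}
\begin{proof}
Let $b$ and $G_b$ be as in \eqref{eq:band}, let $L=L_b-b/2$, and let $V=(n+1)\vol(L)$. The function $h_L$ is positive and even on $\Gamma$. Choose smooth positive even functions $f_k$ converging in $L^1$ to $f_\infty=h_L^{1-p}\one_{G_b}$. Suppose that \eqref{eq:Lp} has a solution $h_k$ for each $f_k$, with some constant $\kappa_k$.

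By Proposition \ref{pro:necessary}, $h_k$ is the support function of a drop $K_k$ which satisfies \eqref{eq:R} and contains the origin. After changing $\kappa_k$, we may assume that $\vol(K_k)=\vol(L)$. The support function of a drop vanishes at $-e$. So Minkowski's first inequality \cite[Sect.~7.2]{Sc} reads
\[
\int_\Gamma h_L\,dS_{K_k}\geq V=\int_\Gamma h_k\,dS_{K_k}.
\]
Apply Jensen's inequality to $h_L/h_k$, with the probability measure $V^{-1}h_k\,dS_{K_k}=V^{-1}\kappa_kh_k^pf_k\,d\sigma$. This gives
\begin{equation}\label{eq:minimizes}
\int_\Gamma h_k^pf_k\,d\sigma\leq\int_\Gamma h_L^pf_k\,d\sigma.
\end{equation}

For $x\in K_k$ we have $h_k\geq\langle x,\cdot\rangle_+$ and $\langle x,-e\rangle\leq0$. Since $S_L$ gives positive mass to every open hemisphere, the left-hand side of \eqref{eq:minimizes} is at least $|x|^p/C$ for large $k$. So the $K_k$ are bounded. A subsequence converges to a drop $K$ which satisfies \eqref{eq:R} and has the volume of $L$, and
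\[
\int_\Gamma(h_K/h_L)^p\,h_L\,dS_L=\int_\Gamma h_K^pf_\infty\,d\sigma\leq V.
\]
Jensen's inequality now gives $\int h_K\,dS_L\leq V$. So equality holds in Minkowski's first inequality, and $K$ is a translate of $L$. The translation is horizontal, since both bodies are drops. Hence $L$ satisfies \eqref{eq:R}, contrary to Claim \ref{cla:lens}.
\end{proof}

\end{document}
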